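\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\lambda^{(n)}}
\newcommand{\mun}{\mu^{(n)}}

\begin{document}

\title[Real monotone double Hurwitz numbers]{A short proof of the asymptotics for real monotone and mixed double Hurwitz numbers}
\author{Claude}
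\date{Autonomous unpublished manuscript}


\begin{abstract}
Ding and He studied the growth of real monotone and real mixed double Hurwitz numbers when parts equal to one are added to both ramification profiles.
Their arguments pass through a tropical correspondence theorem and several families of zigzag covers.
We give a short proof of their main theorem without tropical geometry.
One lemma, which attaches a single cycle to a real factorization, reduces all three lower bounds to the case of trivial profiles.
There they follow by counting words whose transpositions come in equal pairs.
The two logarithmic equivalences are obtained for all profiles, and the lower bound for arbitrary splittings is obtained under a weaker hypothesis than before.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Hurwitz \cite{hurwitz}, branched covers of the sphere have been counted by means of factorizations in the symmetric group.
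The double Hurwitz number $H^\C_g(\lambda,\mu)$ counts the transitive ways to pass from a permutation of cycle type $\lambda$ to one of cycle type $\mu$ by a prescribed number of transpositions.
If the larger entries of the transpositions are required to increase weakly, one gets the monotone double Hurwitz number $\vec H^\C_g(\lambda,\mu)$ of Goulden, Guay-Paquet and Novak \cite{ggn14}.
If this is required only of the first $k$ transpositions, the count is called $k$-mixed.

The number of real covers depends on the signs of the simple branch points, so one looks for bounds that hold for all signs.
Tropical formulas for real double Hurwitz numbers were found in \cite{gmr,mr}.
Rau \cite{rau} used them to define zigzag covers, and showed under a parity condition that the real and complex numbers are logarithmically equivalent.
Ding \cite{ding} extended this to all profiles.
The same method has recently been applied to covers with triple ramification \cite{dlly}.

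Ding and He \cite{dh} defined real factorizations relative to any sequence of signs, and imposed the monotone and $k$-mixed conditions on them.
Minimizing over the signs gives three numbers: the real monotone double Hurwitz numbers $\vec H^\R_g(\lambda,\mu)$ and $\vec\cH^\R_g(\lambda,\mu)$, relative to simple and to arbitrary splittings, and the real $k$-mixed double Hurwitz number $\vec\cH^\R_g(\lambda,\mu;k)$.
The definitions are recalled in Section \ref{sec:prelim}.
The main theorem of \cite{dh} estimates the growth of these numbers.
Its proof, the only one we know of, matches real factorizations with coloured tropical covers, introduces three refinements of zigzag covers, and glues covers case by case.
In this paper we construct the factorizations directly.

\subsection{Results}
For a partition $\lambda$, let $\lan=(\lambda,1^n)$ be obtained by adding $n$ parts equal to $1$.

\begin{theorem}\label{thm:main}
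Fix $g\geq0$, $k\geq1$ and partitions $\lambda,\mu$ with $|\lambda|=|\mu|$. The following hold as $n\to\infty$.
\begin{enumerate}
\item Both $\log\vec H^\R_g(\lan,\mun)$ and $\log\vec H^\C_g(\lan,\mun)$ equal $n\log n+O(n)$.
\item If $\lambda$ and $\mu$ together have at most one odd part greater than $1$, then
\[
\log\vec\cH^\R_g(\lan,\mun)\geq\tfrac12\,n\log n-O(n).
\]
\item Both $\log\vec\cH^\R_g(\lan,\mun;k)$ and $\log H^\C_g(\lan,\mun)$ equal $3n\log n+O(n)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{dh}.
Indeed, for $n=2m$ the three rates are $2m\log m$, $m\log m$ and $6m\log m$, as they are there; in (1) one takes the profiles $(\lambda,2)$ and $(\mu,2)$.
The conditions placed on the profiles in \cite[Theorems 4.2 and 5.6]{dh} for (1) and (3) are not needed.
The conditions of \cite[Theorem 4.4]{dh} for (2) imply ours: their first and fourth alternatives leave no odd part greater than $1$, and the other two leave exactly one.
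In \cite[Corollaries 4.5 and 5.7]{dh}, the bounds for (2) and (3) are formulated through auxiliary zigzag numbers, which bound the Hurwitz numbers from below.
We estimate the Hurwitz numbers themselves and prove no lower bounds for the auxiliary ones; see Remark \ref{rem:zigzag}.

The proof runs as follows.
We carry along an involution that reverses the current partial product.
A transposition may be applied whenever it commutes with this involution.
Call a letter \emph{free} if both permutations fix it.
Whatever the signs are, any part of $\lambda$ or $\mu$ can be attached at a free letter without losing monotonicity, and an even part gives a free letter back.
So it suffices to count factorizations of the identity that end with enough free letters.
We take the edges of a tree, each used twice: increasing trees give (1), and paths give (2) and (3).

Several ingredients come from earlier work.
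For positive signs, real factorizations are treated as walks on involutions in \cite[Section 5]{gmr}; see also \cite{kln}.
The effect of a change of sign is described in \cite[Lemma 2.20]{dh}, and monotonicity is reached by renumbering letters in \cite[Lemma 3.15]{dh}.
Our path words and Lemma \ref{lem:attach}(a) are factorization versions of zigzag covers, and the two ways of counting path words follow \cite[Proposition 3.21]{dh} and \cite[Proposition 5.9]{rau}.
Branch points of equal sign are used to accommodate extra odd parts in \cite{ding}.
The simplification comes from handling each part on its own letters, which Lemma \ref{lem:attach}(b) makes possible, and from the use of increasing trees.
The only result we use without proof is the exponential growth of the number of rooted maps of fixed genus \cite{bc}, and it enters only the upper bounds.

\subsection{Organization of the paper}
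Section \ref{sec:real} contains the definitions, the description by walks and the upper bounds.
Section \ref{sec:lower} reduces the lower bounds to trivial profiles.
Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:monotone}, and part (3) in Section \ref{sec:mixed}.

\section{Real factorizations revisited}\label{sec:real}

\subsection{Preliminaries on factorizations}\label{sec:prelim}
Permutations are composed from right to left, and the identity counts as an involution.
The number of parts of $\lambda$ is $l(\lambda)$.

Let $\lambda,\mu$ be partitions of $d$, and put $r=l(\lambda)+l(\mu)+2g-2$.
A \emph{factorization} of type $(g,\lambda,\mu)$ consists of a permutation $\pi_0$ and transpositions $\tau_1,\dots,\tau_r$ of $\{1,\dots,d\}$ that together generate a transitive group, such that $\pi_0$ and $\pi_r$ have cycle types $\lambda$ and $\mu$. Here
\[
\pi_i=\tau_i\cdots\tau_1\pi_0 .
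\]
We call $\tau_1,\dots,\tau_r$ its \emph{word}.
A word is \emph{$k$-mixed} if the larger entries of its first $k$ transpositions increase weakly, and \emph{monotone} if the larger entries of all its transpositions do.
The numbers of all factorizations and of monotone factorizations are $H^\C_g(\lambda,\mu)$ and $\vec H^\C_g(\lambda,\mu)$.
As in \cite{dh}, we do not divide by $d!$.

Let $\sg=(s_1,\dots,s_r)\in\{\pm1\}^r$. It is called \emph{simple} if $s_1\geq\dots\geq s_r$.
Put $s_0=1$ and $s_i=s_r$ for $i>r$. Let $\eps_i=1$ if $s_{i+1}\neq s_i$, and $\eps_i=0$ otherwise.

\begin{definition}[{\cite[Definition 2.9]{dh}}]
A \emph{real factorization} of type $(g,\lambda,\mu;\sg)$ is a factorization of type $(g,\lambda,\mu)$ together with an involution $\gamma_0$ such that
\begin{equation}\label{eq:real}
\gamma_i\pi_i\gamma_i=\pi_i^{-1}\quad(0\leq i\leq r),
\qquad\text{where }\gamma_{i+1}=\gamma_i\pi_i^{\eps_i}.
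\end{equation}
\end{definition}

The minimum over simple $\sg$ of the number of monotone real factorizations of type $(g,\lambda,\mu;\sg)$ is $\vec H^\R_g(\lambda,\mu)$.
The minimum over all $\sg$ is $\vec\cH^\R_g(\lambda,\mu)$.
The minimum over all $\sg$ of the number of $k$-mixed real factorizations is $\vec\cH^\R_g(\lambda,\mu;k)$.

\subsection{Real factorizations via walks}
A \emph{state} on a finite set of letters is a pair of permutations $(\pi,\beta)$ with $\beta^2=(\beta\pi)^2=\id$.
Equivalently, $\beta$ is an involution with $\beta\pi\beta=\pi^{-1}$.
If $(\pi,\beta)$ is a state, so is $(\pi,\beta\pi^j)$ for every $j\in\Z$.
If moreover a transposition $\tau$ commutes with $\beta$, then $(\tau\pi,\tau\beta)$ is a state, because $(\tau\beta)(\tau\pi)=\beta\pi$.

\begin{definition}
Fix $\sg$. A \emph{walk} starts at a state $(\pi_0,\beta_0)$.
At step $i\geq1$ it applies a transposition $\tau_i$ that commutes with $\beta_{i-1}$, and moves to the state
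\begin{equation}\label{eq:step}
\pi_i=\tau_i\pi_{i-1},\qquad \beta_i=\tau_i\beta_{i-1}\pi_i^{\eps_i}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:walk}
For every walk of length $r$ there is an involution $\gamma_0$ satisfying \eqref{eq:real}.
\end{lemma}

\begin{proof}
Put $\gamma_i=\beta_i\pi_i^{1-\eps_i}$. Then $(\pi_i,\gamma_i)$ is a state, and
$\gamma_{i+1}=\tau_{i+1}\beta_i\pi_{i+1}=\beta_i\pi_i=\gamma_i\pi_i^{\eps_i}$.
\end{proof}

From now on $(\pi,\beta)$ denotes the current state of a walk.
Thus $(x,y)$ is allowed as the next transposition exactly when $\beta$ preserves $\{x,y\}$.
The involution $\beta$ permutes the cycles of $\pi$.
A cycle is \emph{real} if $\beta$ maps its set of letters to itself, and a letter is \emph{free} if it is fixed by $\pi$ and $\beta$.
By \eqref{eq:step}, a real cycle that a step does not touch stays real; in particular an untouched free letter stays free.
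A step that joins two real cycles produces a real cycle.

After any number $t$ of steps we may \emph{adjoin} new letters carrying any state $(\pi',\beta')$.
This means that we regard them as present from the start, in the state $(\pi',\beta'(\pi')^{-j})$ with $j=\eps_1+\dots+\eps_t$.
In particular $\pi_0$ acts on them as $\pi'$.

\begin{lemma}\label{lem:pair}
Suppose that $\pi$ fixes $x$ and $y$ and that $\beta$ preserves $\{x,y\}$.
Consider a period, starting now, in which no transposition other than $(x,y)$ moves $x$ or $y$.
\begin{enumerate}
\item The transposition $(x,y)$ is allowed throughout the period.
\item If $x$ and $y$ are being adjoined now, we can choose $\beta$ on them so that it fixes both at one prescribed moment of the period.
\item If $x$ and $y$ are free now, and $(x,y)$ is applied exactly at two steps $i<j$ with $s_i=s_j$, then they are free after step $j$.
\end{enumerate}
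\end{lemma}

\begin{proof}
By \eqref{eq:step}, $\pi$ and $\beta$ continue to preserve $\{x,y\}$, which gives (1).
Their restrictions to this pair lie in a group of order two.
The two initial choices for $\beta$ give different restrictions at every later moment, which gives (2).
In (3) the restriction of $\beta$ is multiplied by $(x,y)$ exactly $2+\eps_i+\dots+\eps_{j-1}$ times, and this number is even.
\end{proof}

\subsection{Upper bounds}
In \cite{dh} the upper bounds are taken from \cite{dyz,ggn17}.
Both also follow from the standard encoding of factorizations by maps; see for instance \cite{flt,irving}.
We use the theorem of Bender and Canfield \cite{bc} that the number of rooted maps with $E$ edges on the orientable surface of genus $g$ is asymptotic to $t_gE^{5(g-1)/2}12^E$ for a constant $t_g>0$.
We need only that it is $e^{O(E)}$.

\begin{lemma}\label{lem:upper}
For each $\sg$, a factorization of degree $d$ underlies at most $d$ real factorizations. Moreover,
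\[
\log\vec H^\C_g(\lan,\mun)\leq n\log n+O(n),\qquad
\log H^\C_g(\lan,\mun)\leq 3n\log n+O(n).
\]
\end{lemma}

\begin{proof}
Let two involutions $\gamma_0,\gamma_0'$ satisfy \eqref{eq:real}.
By induction all $\gamma_i,\gamma_i'$ are involutions, and $z=\gamma_i'\gamma_i^{-1}$ does not depend on $i$.
Hence $z$ commutes with every $\pi_i$, and by transitivity it is determined by $z(1)$.
This proves the first claim.

Now take a factorization of type $(g,\lan,\mun)$, so that $d=|\lambda|+n$.
Write $\pi_0=\rho_a\cdots\rho_1$ as a product of $a=|\lambda|-l(\lambda)$ transpositions.
Regard $\rho_1,\dots,\rho_a,\tau_1,\dots,\tau_r$, numbered in this order, as the edges of a connected graph on $\{1,\dots,d\}$.
There are $E=a+r=2n+O(1)$ edges.
Arranging the edges around each vertex in increasing order defines a map.
At each vertex, call the corner leading from the last edge to the first one \emph{special}.
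Along the boundary of a face the edge numbers increase except at special corners, so every face has a special corner.
The special corner that follows the one at $x$ is the one at $\pi_r(x)$.
So there are $l(\mun)$ faces, and the map has genus $g$, since $d-E+l(\mun)=2-2g$.

The map with its vertex and edge numbers determines the factorization.
This gives at most $e^{O(n)}d!\,E!$ factorizations.
For a monotone factorization, the edge numbers can be recovered from the vertex numbers, the edges $\rho_1,\dots,\rho_a$ and the set of special corners.
Indeed, the $\tau_i$ are sorted by their larger endpoint, and ties are broken by the order around that endpoint, read from its special corner.
This gives at most $e^{O(n)}d!\,E^a2^{2E}$ monotone factorizations.
Stirling's formula finishes the proof.
\end{proof}

\section{Lower bounds via trivial profiles}\label{sec:lower}

In this section the sequence $\sg$ is arbitrary.

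\subsection{Attaching one part}
The first construction below creates a part of $\mu$, and the second a part of $\lambda$.

\begin{lemma}\label{lem:attach}
Let a walk on $\{1,\dots,D\}$ end with a free letter $v$, and let $L\geq2$.
We can adjoin new letters $D+1,D+2,\dots$ and continue the walk in either of the following ways, where $Y$ consists of $v$ and the new letters.
\begin{enumerate}
\item[(a)] There are $2\lfloor L/2\rfloor$ new letters, all fixed by $\pi_0$.
If $L$ is odd, $\pi|_Y$ has cycle type $(L)$ after $L-1$ further steps.
If $L$ is even, it has cycle type $(L,1)$ after $L+1$ further steps.
\item[(b)] There are $L$ new letters, forming a cycle of $\pi_0$, and $\pi|_Y=\id$ after $L+1$ further steps.
\end{enumerate}
In both cases the new transpositions move only letters of $Y$, and their larger entries exceed $D$ and increase weakly.
The set $Y$ lies in one orbit of the group generated by $\pi_0$ and the transpositions.
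If $L$ is even, then $Y$ contains a free letter at the end.
\end{lemma}

\begin{proof}
(a) We grow a real cycle $C$ of odd length, starting from $C=(v)$.
Adjoin the next two letters $x<y$ as fixed points of $\pi$, and apply $(x,y)$.
By Lemma \ref{lem:pair}(2) we can arrange that $\beta$ then fixes $x$ and $y$.
As $C$ is real and of odd length, the involution $\beta$ also fixes some $u\in C$.
Apply $(u,y)$. This joins $C$ and $(x,y)$ into a real cycle with two more letters.

If $L$ is odd, repeat until the length is $L$.
If $L$ is even, repeat until the length is $L-1$, and then make one more round in which $(x,y)$ is applied twice before $(u,y)$.
That round adds only $y$ to the cycle and leaves $x$ free.
In each round, every transposition has larger entry $y$.

(b) We first construct the steps, underlining one entry of each transposition, and number the new letters afterwards.
Adjoin an $L$-cycle on which $\beta$ is the reflection fixing a letter $b$, and apply $(v,\underline b)$.
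This inserts $v$ just before $b$ and gives a real cycle $C$ on $Y$.
We cut $C$ down in rounds, keeping the following property.
\begin{itemize}
\item[$(*)$] The cycle $C$ is identified with $\Z/\ell\Z$ so that $\pi(x)=x+1$ and $\beta(x)=-x-c$ on $C$, with $c\in\{0,1,2\}$.
No new letter of $C$ other than $0$ has occurred in a transposition.
\end{itemize}
At the start put $b=0$, so that $v=-1$.
The product of $(v,b)$ with the previous involution reverses $C$ and exchanges $0$ and $-1$.
So by \eqref{eq:step}, $(*)$ holds with $\ell=L+1\geq3$ and $c\in\{1,2\}$.

While $\ell\geq3$, make a round according to this table.
\[
\begin{array}{c|l|c|c}
c&\text{transpositions}&\text{letters leaving }C&\text{next origin}\\ \hline
0&(\underline{-1},1),\ (\underline{-1},0)&-1,\ 0&1\\
1&(\underline{-1},0)&-1&0\\
2&(\underline{-2},0),\ (\underline{-2},-1)&-2,\ -1&0
\end{array}
\]
The first transposition $\tau$ is allowed because $\beta$ exchanges its entries.
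It cuts the indicated letters off $C$.
Each of the two resulting cycles contains an entry of $\tau$, and $\tau\beta$ fixes these entries, so both cycles are real.
The second transposition, if there is one, is the $2$-cycle just cut off, so it is allowed as well.
The letters that left $C$ are now fixed by $\pi$.
On the remaining cycle, with the origin in the last column, $\tau\beta$ acts as $x\mapsto-x$.
Hence $(*)$ holds again, the new $c$ being the sum of the $\eps_i$ over the one or two steps of the round.

We stop when $\ell=1$. If we reach $\ell=2$, we apply $(\underline{-1},0)$ and stop.
Now $\pi|_Y=\id$. Every step but the first was a cut, so there were $L+1$ steps.
If $L$ is even, then $|Y|$ is odd, so $\beta$ fixes a letter of $Y$, and this letter is free.

It remains to number the new letters.
The letter $v$ leaves $C$ in the first round.
If that round has $c=1$, it repeats the transposition $(v,b)$, and there we underline $b$ instead of $v$.
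By $(*)$, each underlined entry is then a new letter that either occurs for the first time or was also underlined in the preceding step.
Give the smallest numbers above $D$ to the new letters that are never underlined.
Number the others in order of first occurrence.
The underlined entries then increase weakly.
Each is the larger entry of its transposition, because the other entry is $v$, or is never underlined, or was underlined earlier.
\end{proof}

\begin{example}
Take $D=v=1$, $L=4$ and alternating signs.
Construction (b) starts from $\pi_0=(3,5,2,4)$ and $\beta_0=(4,5)$, and gives the monotone word
$(1,3),(3,4),(1,4),(3,5),(2,5)$.
The involutions $\beta_1,\dots,\beta_4$ are $(2,5)(3,4)$, $(1,4)(2,3)$, $(3,5)$ and $(2,5)$, and $\pi_5=\beta_5=\id$.
\end{example}

\subsection{Cores}

\begin{definition}
A \emph{core} of size $N$ is a walk of length $2N+2g-2$ on $\{1,\dots,N\}$ that starts and ends with $\pi=\id$, and whose transpositions generate a transitive group.
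\end{definition}

\begin{proposition}\label{prop:reduce}
Let $q\geq1$, and suppose that $\lambda$ and $\mu$ together have at most $q$ odd parts greater than $1$.
There is an integer $n_0$, depending only on $\lambda$ and $\mu$, with the following property.
If a core of size $n-n_0$ ends with at least $q$ free letters, then its word is the beginning of the word of a real factorization of type $(g,\lan,\mun;\sg)$.
If the word of the core is monotone, this factorization can be chosen monotone.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:attach}(a) for each part $L\geq2$ of $\mu$ and Lemma \ref{lem:attach}(b) for each part $L\geq2$ of $\lambda$, treating all even parts first.
An even part does not lower the number of free letters, and an odd part lowers it by at most one.
So a free letter is available each time.
The number $A$ of adjoined letters depends only on $\lambda$ and $\mu$.
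With $n_0=A-|\lambda|$ we end with $|\lambda|+n$ letters, so the initial and final permutations have cycle types $\lan$ and $\mun$.

Each application preserves transitivity and monotonicity.
It also increases the length of the walk by the same amount as the total number of cycles of the initial and final permutations.
The final length is therefore $l(\lan)+l(\mun)+2g-2$, and Lemma \ref{lem:walk} gives a real factorization.
\end{proof}

Cores with different words give different real factorizations. It remains to count words of cores.

\section{Asymptotics for the monotone numbers}\label{sec:monotone}

\subsection{Case I: simple splittings}

\begin{proposition}\label{prop:tree}
Let $\sg$ be simple and $N\geq3$.
At least $(N-3)!$ monotone words belong to cores of size $N$ that end with at least $N-2$ free letters.
\end{proposition}

\begin{proof}
Apply $(1,2)$ exactly $2g+2$ times.
By Lemma \ref{lem:pair}(2) we can arrange that $1$ and $2$ are then free.
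For $j=3,\dots,N$, adjoin $j$ as a free letter, choose a free letter $a<j$, and apply $(a,j)$ twice.
By Lemma \ref{lem:pair}(3), $a$ and $j$ are free again unless these two steps have different signs, and this happens for at most one $j$.
So at most two letters ever cease to be free.
There are two choices of $a$ for $j=3$, and at least $j-3$ choices for each $j\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Propositions \ref{prop:reduce} and \ref{prop:tree} and Lemma \ref{lem:upper} give, for large $n$,
\[
(n-n_0-3)!\leq\vec H^\R_g(\lan,\mun)\leq(|\lambda|+n)\,\vec H^\C_g(\lan,\mun)\leq n^ne^{O(n)}.
\]
Now take logarithms.
\end{proof}

\subsection{Case II: arbitrary splittings}
List the letters $1,\dots,N$ in any order $z_1,\dots,z_N$, and put $e_j=(z_j,z_{j+1})$ for $1\leq j<N$.
Call the edge $e_j$ odd or even according to the parity of $j$.
A \emph{path word} is a word in the $e_j$ with the following two properties.
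The edge $e_1$ occurs $2g+2$ times, and every other edge occurs twice.
An even edge occurs only after all occurrences of the odd edges adjacent to it.

\begin{lemma}\label{lem:path}
For every $\sg$, every path word is the word of a core that ends with $z_1$ free.
In this core, the letters of an even edge also end free if its two occurrences have the same sign.
\end{lemma}

\begin{proof}
Start with $\pi_0=\id$.
The odd edges are disjoint, and no other edge touches an odd edge until after its last occurrence.
By Lemma \ref{lem:pair}(1) and (2), we can choose $\beta_0$ on each odd edge so that all its occurrences are allowed and its letters are free after the last one.
If $N$ is odd, let $z_N$ be free from the start.
The letters of an even edge are then free when it first occurs, and no other edge touches them later.
So Lemma \ref{lem:pair}(1) and (3) apply to it.
Every edge occurs an even number of times, so the walk ends with $\pi=\id$.
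Finally, $z_1$ lies on no even edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $N=n-n_0$. Take the path word that runs through the edges in the order
\[
e_1,\quad e_3,\,e_2,\quad e_5,\,e_4,\quad\dots,
\]
with all occurrences of each edge consecutive; if $N$ is odd, the last group is $e_{N-1}$ alone.
Let $z_1<z_3<z_5<\cdots$ be the $\lceil N/2\rceil$ largest letters, and assign the other letters to $z_2,z_4,\dots$ in any order.
The larger entry of both $e_{2i+1}$ and $e_{2i}$ is $z_{2i+1}$, so we obtain $\lfloor N/2\rfloor!$ different monotone words.
By Lemma \ref{lem:path} and Proposition \ref{prop:reduce} with $q=1$,
\[
\vec\cH^\R_g(\lan,\mun)\geq\lfloor N/2\rfloor!,
\]
and the logarithm of the right side is $\frac12n\log n+O(n)$.
\end{proof}

\begin{remark}\label{rem:zigzag}
The universally monotone zigzag number of \cite{dh} cannot replace $\vec\cH^\R_g$ here, even under the hypotheses printed in \cite[Theorem 4.4]{dh}.
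These hypotheses hold for $\lambda=(5,2,1^5)$ and $\mu=(2^6)$.
In the terminology of \cite[Section 3]{dh}, all tails of a zigzag cover with profiles $\lambda^{(2m)},\mu^{(2m)}$ have weight $2$, and its string has two incoming ends, of weights $5$ and $1$.
So the string bends, and it can bend only where its weight is $1$.
The piece containing the end of weight $5$ therefore carries at least two unbent out-tails, which \cite[Definitions 3.12 and 3.18]{dh} exclude.
Thus the auxiliary number vanishes for every $m$.
Theorem \ref{thm:main}(2) shows that the assertion of \cite[Theorem 1.1(2)]{dh} is nevertheless true for this pair.
\end{remark}

\section{Application to the mixed numbers}\label{sec:mixed}

When only $k$ transpositions have to be monotone, we can vary both the order of the edges in a path word and almost all of the letters.

\begin{proposition}\label{prop:mixed}
Let $k,q\geq1$ and $N\geq2k+2q+2$. For every $\sg$, at least
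\[
2^{-N}\bigl((N-2k-2q-2)!\bigr)^3
\]
$k$-mixed words belong to cores of size $N$ that end with at least $q$ free letters.
\end{proposition}

\begin{proof}
Let $h$ and $h'$ be the numbers of odd and even edges, so that $h+h'=N-1$ and $2h,2h'\geq N-2$.
We form path words in which all odd edges precede all even edges, by making three independent choices.
\begin{itemize}
\item Put $z_j=j$ for $j\leq2k$, and order the other letters arbitrarily. There are $(N-2k)!$ ways.
\item Begin with all occurrences of $e_1$, then those of $e_3$, and so on up to $e_{2k-1}$. This makes the word $k$-mixed.
Arrange the occurrences of the other odd edges arbitrarily. There are $(2h-2k)!/2^{h-k}$ ways.
\item Among the last $2h'\geq2q+2$ steps, fix $q$ disjoint pairs, each consisting of two steps with the same sign, and assign them to $e_2,e_4,\dots,e_{2q}$.
Arrange the occurrences of the other even edges arbitrarily. There are $(2h'-2q)!/2^{h'-q}$ ways.
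\end{itemize}
By Lemma \ref{lem:path}, each such word belongs to a core that ends with $z_1,\dots,z_{2q+1}$ free.
The word determines the path, hence the list $z_1,\dots,z_N$ because $z_1=1$, and hence all three choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Choose $q$ and $n_0$ as in Proposition \ref{prop:reduce}, and let $N=n-n_0$.
A word with a $k$-mixed beginning is $k$-mixed.
So Propositions \ref{prop:reduce} and \ref{prop:mixed} and Lemma \ref{lem:upper} give, for large $n$,
\begin{align*}
2^{-N}\bigl((N-2k-2q-2)!\bigr)^3&\leq\vec\cH^\R_g(\lan,\mun;k)\\
&\leq(|\lambda|+n)\,H^\C_g(\lan,\mun)\leq n^{3n}e^{O(n)}.
\end{align*}
The logarithm of the first term is $3n\log n+O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bc}
E.~A. Bender and E.~R. Canfield.
\newblock The asymptotic number of rooted maps on a surface.
\newblock {\em J. Combin. Theory Ser. A}, 43(2):244--257, 1986.

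\bibitem{ding}
Y.~Ding.
\newblock On the lower bounds for real double Hurwitz numbers.
\newblock arXiv:2010.00899, 2020.

\bibitem{dh}
Y.~Ding and Q.~He.
\newblock Asymptotics for real monotone double Hurwitz numbers.
\newblock arXiv preprint, October 2022. All references are to this version.

\bibitem{dlly}
Y.~Ding, K.~Li, H.~Liu, and D.~Yan.
\newblock The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics.
\newblock arXiv:2602.04191, 2026.

\bibitem{dyz}
B.~Dubrovin, D.~Yang, and D.~Zagier.
\newblock Classical Hurwitz numbers and related combinatorics.
\newblock {\em Mosc. Math. J.}, 17(4):601--633, 2017.

\bibitem{flt}
V.~F\'eray, B.~Louf, and P.~Th\'evenin.
\newblock Random generation and scaling limits of fixed genus factorizations into transpositions.
\newblock arXiv:2105.03284, 2021.

\bibitem{ggn14}
I.~P. Goulden, M.~Guay-Paquet, and J.~Novak.
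\newblock Monotone Hurwitz numbers and the HCIZ integral.
\newblock {\em Ann. Math. Blaise Pascal}, 21(1):71--89, 2014.

\bibitem{ggn17}
I.~P. Goulden, M.~Guay-Paquet, and J.~Novak.
\newblock On the convergence of monotone Hurwitz generating functions.
\newblock {\em Ann. Comb.}, 21(1):73--81, 2017.

\bibitem{gmr}
M.~Guay-Paquet, H.~Markwig, and J.~Rau.
\newblock The combinatorics of real double Hurwitz numbers with real positive branch points.
\newblock {\em Int. Math. Res. Not. IMRN}, 2016(1):258--293, 2016.

\bibitem{hurwitz}
A.~Hurwitz.
\newblock Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten.
\newblock {\em Math. Ann.}, 39(1):1--60, 1891.

\bibitem{irving}
J.~Irving.
\newblock Minimal transitive factorizations of permutations into cycles.
\newblock arXiv:math/0610735, 2006.

\bibitem{kln}
M.~Kazarian, S.~Lando, and S.~Natanzon.
\newblock On framed simple purely real Hurwitz numbers.
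\newblock arXiv:1809.04340, 2018.

\bibitem{mr}
H.~Markwig and J.~Rau.
\newblock Tropical real Hurwitz numbers.
\newblock {\em Math. Z.}, 281(1--2):501--522, 2015.

\bibitem{rau}
J.~Rau.
\newblock Lower bounds and asymptotics of real double Hurwitz numbers.
\newblock {\em Math. Ann.}, 375(1--2):895--915, 2019.

\end{thebibliography}

\end{document}
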